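\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}

\title{Phase enslaving, arrest of collapse and the global phase portrait
for two-dimensional solitons in nonlinear parametric resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study large solutions of the parametrically driven, strongly damped
nonlinear Schr\"odinger equation on the plane. We prove that the phase is
enslaved to the amplitude, and that the amplitude follows a globally well-posed
fourth-order equation. When the driving is close to its threshold, pulses of
arbitrary mass never collapse, provided they are not too narrow initially.
If the mass is less than twice the Townes mass, each of these solutions
converges to zero or to a single stationary soliton, and generically the limit
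is zero or the soliton of larger amplitude. No symmetry, ansatz or proximity to
a soliton is assumed.
\end{abstract}

{\bf 1.} Vibrated fluids and granular layers support long-lived localised
oscillations, known as oscillons. Their persistence calls for an explanation,
since a two-dimensional pulse governed by cubic focusing and dispersion alone
tends to spread or to collapse. Barashenkov, Alexeeva and Zemlyanaya \cite{BAZ}
found, by computing eigenvalues, that a soliton of the parametrically driven
nonlinear Schr\"odinger equation becomes stable when the damping is large.
Alexeeva \cite{A} explained this within a Gaussian approximation. In the
overdamped limit, the two phase parameters of the Gaussian are enslaved to its
amplitude and width. The resulting planar system has a sink at the origin, a
stable focus, and a saddle whose stable manifold separates their basins.

The later rigorous stability results known to us concern the vicinity of a
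soliton. Carre\~no-Navas \cite{CN} analyses the linearised problem in any
dimension and completes the stability diagrams numerically. In one dimension,
Hu and Shen \cite{HS} obtain explicit regions of spectral stability, and Chang
and Promislow \cite{CP} study the nonlinear stability of oscillating pulses.
For large two-dimensional data, even global existence is in doubt. Without
driving, the damped equation has collapsing solutions \cite{Dar}; strong damping
can exclude collapse \cite{OT}, but it does so by making the solution decay.
Convergence of large solutions to equilibria is known for the damped
Klein--Gordon equation \cite{Fei,BRS}. Those proofs rest on a decreasing energy,
which the driven equation does not provide.

In this note we establish the enslaving, the arrest of collapse and the phase
portrait for the partial differential equation itself, and for large data.

\medskip
{\bf 2.} The equation is
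\begin{equation}\label{nls}
i\psi_t+\Delta\psi+2|\psi|^2\psi-\psi=h\psi^*-i\gamma\psi,
\qquad x\in\mathbb R^2,
\end{equation}
in the wedge $\gamma\le h\le\sqrt{1+\gamma^2}$. We use the parameters
\[
c=h^2-\gamma^2\in[0,1],\qquad b=h+\gamma\ge1,\qquad \delta=1/b,
\]
and the slow time $\tau=\delta t$. Write $\phi=e^{i\pi/4}\psi=u+iv$ with real
$u,v$, and put $V=bv$ and $L=L[\phi]=1-\Delta-2|\phi|^2$. Then (\ref{nls}) is
equivalent to
\begin{equation}\label{sys}
u_\tau=LV+cu,\qquad \delta^2V_\tau=-Lu-V .
\end{equation}
We denote the $L^2$ norm and scalar product by $\|\cdot\|$ and
$\ip{\cdot}{\cdot}$, and call $N=\|\phi\|^2$ the mass. Since $H^2$ is an algebra,
(\ref{nls}) is locally well posed in $H^2$ in both time directions, and a
solution continues as long as its $H^2$ norm is bounded. Integral identities are
derived for smooth solutions and extend to $H^2$ by continuous dependence.

A {\it bound state\/} is a real nonzero $S\in H^2$ with $L[S]S=0$. Let $R$ be the
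positive radial bound state, and $N_c=\|R\|^2$ the Townes mass. For $\mu<1$ set
\begin{equation}\label{fam}
R_\mu(x)=\sqrt{1-\mu}\,R(\sqrt{1-\mu}\,x),\quad
u_\mu=\frac{R_\mu}{\sqrt{1+\delta^2\mu^2}},\quad
\Phi_\mu=(1-i\delta\mu)u_\mu .
\end{equation}
Then $L[\Phi_\mu]u_\mu=\mu u_\mu$, and $\Phi_\mu$ is stationary when $\mu^2=c$.
For $c<1$ the two solitons are $\psi_\pm=e^{-i\pi/4}\Phi_{\mp\sqrt c}$.

Setting $\delta=0$ in (\ref{sys}) gives $V=-Lu$ and
\begin{equation}\label{red}
U_\tau=cU-(1-\Delta-2U^2)^2\,U .
\end{equation}
A one-dimensional equation of this type was obtained by formal averaging for
fibres with phase-sensitive amplifiers \cite{KK}. On the plane its nonlinearity
is mass-critical. Our first result holds in the whole wedge.

\medskip\noindent
{\bf Theorem 1 (enslaving).} {\it Equation (\ref{red}) has a unique global
solution for every real $U(0)\in H^2$. For any $K,T>0$ there are $b_0$ and $C$
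with the following property. If $0\le c\le1$, $b\ge b_0$ and
$\|\psi(0)\|_{H^2}\le K$, then the solution of (\ref{nls}) exists for
$0\le\tau\le T$ and, with $U(0)=u(0)$,
\[
\sup_{[0,T]}\|u-U\|
+\big\|V+Lu-V(0)e^{-\tau/\delta^2}\big\|_{L^2((0,T)\times\mathbb R^2)}\le C/b .
\]}

The other two results are global in time. They hold for $c\le c_0$, where $c_0$
does not depend on the damping. Call $\phi$ an {\it $\varepsilon$-cluster\/} if
there are $k\ge0$ bound states $S_j$ such that
\[
\|\phi-S_1-\dots-S_k\|_{H^1}+\sum_{i\ne j}\int|S_iS_j|\,dx\le\varepsilon .
\]

\noindent
{\bf Theorem 2 (arrest of collapse).} {\it For every $M>0$ there are
$c_0,\eta,b_0,C>0$ such that, if $c\le c_0$ and $b\ge b_0$, every solution with
initial condition in
\[
{\cal D}=\{\psi\in H^2:\ \|\psi\|^2<M,\ \|\psi\|_{H^2}<\eta b\}
\]
exists for all $t\ge0$ and satisfies
\begin{equation}\label{bound}
\|\psi\|_{H^2}^2\le C\big(1+\min\{\|\psi(0)\|_{H^2}^2,\,1/\tau\}\big).
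\end{equation}
Given $\varepsilon>0$, one can also choose $c_0$ and $b_0$ so that $\phi$ is an
$\varepsilon$-cluster at all sufficiently large times.}

\medskip\noindent
{\bf Theorem 3 (phase portrait).} {\it If $M<2N_c$, the constants in Theorem 2
can be chosen so that every solution starting in ${\cal D}$ converges in $H^1$, as
$t\to\infty$, to one of
\[
0,\qquad \pm\psi_+(\cdot-X),\qquad \pm\psi_-(\cdot-X)\qquad (X\in\mathbb R^2).
\]
If $c>0$, the data in ${\cal D}$ attracted to $0$, and those attracted to the
solitons $\pm\psi_+(\cdot-X)$, form two open sets in $H^2$. The remaining data
are nowhere dense.}

\medskip
In particular, no solution starting in this set ${\cal D}$ keeps breathing,
drifting or splitting. We show in section 7 that the order $b$ in the
definition of ${\cal D}$ is optimal for (\ref{bound}).

\medskip
{\bf 3.} All three theorems rest on one a priori estimate. In this section
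$N\le M$, and the constants $C,\kappa>0$ depend only on $M$.

\medskip\noindent
{\bf Lemma 1.} {\it The quantity $Y=\|\phi\|^2+\|L\phi\|^2$ satisfies
$C^{-1}Y\le\|\phi\|_{H^2}^2\le CY$.}

\medskip\noindent
{\it Proof.} The first inequality follows from Agmon's inequality
$\|\phi\|_\infty^2\le C\|\phi\|\,\|\Delta\phi\|$. For the second, it is enough to
show that $\|\Delta\phi\|\le C\|\Delta\phi+2|\phi|^2\phi\|$. Suppose this fails.
After mass-preserving rescalings we have a sequence with $\|\phi_n\|^2\le M$,
$\|\Delta\phi_n\|=1$ and $\Delta\phi_n+2|\phi_n|^2\phi_n\to0$ in $L^2$. Then
$\||\phi_n|^3\|\to1/2$, so $\|\phi_n\|_\infty$ is bounded below. Suitable translates
have a subsequence converging weakly in $H^2$, and locally uniformly, to a
nonzero solution of $\Delta\phi+2|\phi|^2\phi=0$. But in two dimensions
Pohozaev's identity for this equation reads $\int|\phi|^4=0$. \hfill$\Box$

\medskip
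Put $p=Lu$, $Q=LV$ and $\rho=|\phi|^2$, so that
$\|L\phi\|^2=\|p\|^2+\delta^2\|Q\|^2$. Define
\[
\lambda=\delta Y^{1/2},\qquad D=\|V\|^2+\|L\phi\|^2,\qquad
\cN=N+\delta^2\ip Vp+3\delta^2Y .
\]
The mixed term in $\cN$ is the usual device from the theory of damped waves.
Since $\delta^2|\ip Vp|\le N^{1/2}\lambda$, for $\lambda\le1$ we have
\begin{equation}\label{comp}
|\cN-N|\le C\lambda,\qquad \tfrac12N+2\lambda^2\le\cN\le2N+4\lambda^2 .
\end{equation}

\noindent
{\bf Lemma 2.} {\it There is $\eta_0=\eta_0(M)>0$ such that the following holds.
Let $\delta\le\eta_0$ and $\|\phi(0)\|_{H^2}\le\eta_0b$. As long as $N\le M$, the
solution exists and satisfies (\ref{bound}) and
\begin{equation}\label{mono}
\cN_\tau\le\nu N-\tfrac14D,\qquad \nu=2c+C(\delta^2+\lambda).
\end{equation}}

\noindent
{\it Proof.} From (\ref{sys}),
\begin{gather}
N_\tau=2c\|u\|^2-2\|V\|^2,\qquad \rho_\tau=2u(Q+cu)-2V(p+V),\label{mass}\\
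p_\tau=LQ+cp-2\rho_\tau u,\qquad
\delta^2Q_\tau=-Lp-Q-2\delta^2\rho_\tau V.\label{pq}
\end{gather}
Let $m=Y^{1/2}+\|V\|$. Agmon's inequality, Lemma 1 and the bound
$\|\Delta V\|\le\|Q\|+2\|\phi\|_\infty^2\|V\|$ give
\[
\|\phi\|_\infty\le CY^{1/4},\qquad
\|V\|_\infty\le C\big(m^{1/2}\|Q\|^{1/2}+Y^{1/4}m\big).
\]
Hence
\begin{align}
\|\phi\|_\infty\|\rho_\tau\|
&\le C\big(Y^{1/2}\|Q\|+Y+Y^{1/4}m^{3/2}\|Q\|^{1/2}+Y^{1/2}m^2\big)\nonumber\\
&\le C\big(m\|Q\|+Y^{1/2}(m+m^2)\big).\label{rho}
\end{align}
By (\ref{pq}),
$\frac12(\|L\phi\|^2)_\tau=c\|p\|^2-\|Q\|^2-2\ip{\rho_\tau}{up+\delta^2VQ}$.
Using $|up+\delta^2VQ|\le|\phi|\,|L\phi|$, (\ref{rho}) and Young's inequality,
we obtain
\begin{equation}\label{Y}
Y_\tau\le-\|Q\|^2+C(1+m^2)Y .
\end{equation}

Next,
\[
\delta^2\ip Vp_\tau=-\|p\|^2-\ip Vp
+\delta^2\big(\|Q\|^2+c\ip Vp-2\ip{\rho_\tau}{uV}\big).
\]
Since $|u|$ and $\delta|V|$ are at most $|\phi|$,
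\[
\delta^2|\ip{\rho_\tau}{uV}|\le
2\delta\|\phi\|_\infty^2\|V\|\big(\delta\|Q\|+\delta\|u\|+\|p\|+\|V\|\big)
\le C\lambda m^2 .
\]
Add these relations to (\ref{mass}) and to $3\delta^2$ times (\ref{Y}).
As $m^2\le2(N+D)$, we find for $\lambda\le1$
\[
\cN_\tau\le2cN-\tfrac12D+C(\delta^2+\lambda)(N+D).
\]
This gives (\ref{mono}) as long as $\delta$ and $\lambda$ are below a small
constant $\lambda_0(M)$.

For a nonzero solution, (\ref{Y}) implies $(\log Y)_\tau\le C_1(1+D)$. Let
$z=Y\exp\{4(C_1+1)\cN\}$, which is comparable to $Y$. By (\ref{mono}) and
$D\ge Y-M$,
\[
(\log z)_\tau\le C-D\le C_2-\kappa z .
\]
Therefore $z(\tau)\le\max\{z(0),C_2/\kappa\}$ and
$z(\tau)\le C_2/\kappa+1/(\kappa\tau)$, which is (\ref{bound}). In particular
$\lambda\le C\eta_0$. If $C\eta_0<\lambda_0$, the condition $\lambda\le\lambda_0$
persists by continuity, and the bound on $Y$ continues the solution.
\hfill$\Box$

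\medskip
{\bf 4.} We now prove Theorem 1. Equation (\ref{red}) is semilinear parabolic,
with principal part $-(1-\Delta)^2$ and a nonlinearity that is locally Lipschitz
from $H^2$ to $L^2$. It is therefore locally well posed in $H^2$. Relations
(\ref{mass}) and (\ref{Y}) remain valid with $\delta=0$ and $V=-p$. The first
bounds $N$ and $\int Y\,d\tau$ on finite intervals. The second reads
$Y_\tau\le C(1+Y)Y$ and then bounds $Y$. So $U$ is global.

From now on the constants in this section depend on $K$ and $T$. By (\ref{mass}),
$N\le K^2e^{2T}$ on $[0,T]$. For large $b$, Lemma 2 gives existence and $Y\le C$.
Integrating (\ref{mass}) and then (\ref{Y}) yields
$\int_0^T(\|V\|^2+\|Q\|^2)\,d\tau\le C$, so that
$\int_0^T\|V\|_{H^2}^2\,d\tau\le C$.

Split $V=V^0+V^1$ with $V^0=V(0)e^{-\tau/\delta^2}$. Then
\[
\int_0^T\|V^0\|_{H^2}^2\,d\tau\le C,\qquad
\int_0^T\|V^0\|_{H^2}\,d\tau\le C\delta .
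\]
Moreover $\delta^2V^1_\tau=-V^1-p$ and $V^1(0)=0$, so $\|V^1\|\le C$. The
enslaving error $Z=V^1+p$ satisfies
\[
\|Z\|^2=-\delta^2\big(\tfrac12\|V^1\|^2+\ip{V^1}p\big)_\tau
+\delta^2\big(\ip{LV^1}Q+\ip{V^1}{cp-2\rho_\tau u}\big).
\]
By (\ref{rho}) and the preceding bounds, the last bracket is bounded in
$L^1(0,T)$. Hence $\int_0^T\|Z\|^2d\tau\le C\delta^2$.

Let $e=u-U$, $p_U=L[U]U$ and $\omega=L-L[U]=-2(u+U)e-2v^2$. Then
$p=Le+p_U+\omega U$ and $u_\tau=cu-Lp+LZ+LV^0$. Consequently
\[
\tfrac12(\|e\|^2)_\tau=c\|e\|^2-\|Le\|^2+\ip{Z-\omega U}{Le}
-\ip{p_U}{\omega e}+\ip{LV^0}e .
\]
Since $\|\omega\|\le C(\|e\|+\delta\|V\|)$ and
$\|e\|_\infty\le C(\|Le\|+\|e\|)$, we get
\[
(\|e\|^2)_\tau\le C\big(\|e\|^2+\delta^2\|V\|^2+\|Z\|^2
+\|V^0\|_{H^2}\|e\|\big).
\]
Gronwall's inequality gives $\|e\|\le C\delta$, and Theorem 1 is proved.

\medskip
{\bf 5.} To reach infinite times we must keep the mass bounded, although the
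driver can increase it. We show that there are arbitrarily high levels which it
cannot cross. Let $\Sigma$ be the set of finite sums of masses of bound states,
including $0$.

\medskip\noindent
{\bf Lemma 3.} {\it (a) For all $M,\varepsilon>0$ there is $\kappa>0$ such that,
if $N\le M$ and $\|v\|^2+\|L\phi\|^2\le\kappa$, then $\phi$ is an
$\varepsilon$-cluster and ${\rm dist}(N,\Sigma)\le\varepsilon$.

(b) Every bound state other than $\pm R(\cdot-X)$ has mass at least $2N_c$.

(c) The set $\Sigma$ is closed and countable.}

\medskip\noindent
{\it Proof.} Bound states are the nonzero critical points in $H^1$ of the action
${\cal A}(u)=\int(|\nabla u|^2+u^2-u^4)$. The Nehari and Pohozaev identities give
${\cal A}(S)=\|S\|^2$. We use the concentration-compactness theorem
\cite{Lions,BL}: a bounded sequence in $H^1$ with ${\cal A}'(u_n)\to0$ in $H^{-1}$
has a subsequence with $u_n-\sum_{j=1}^kS_j(\cdot-x_n^j)\to0$ in $H^1$, where
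$k\ge0$, the $S_j$ are bound states, and $|x_n^i-x_n^j|\to\infty$ for $i\neq j$.

(a) A sequence with $\|\phi_n\|^2\le M$ and $\|v_n\|+\|L[\phi_n]\phi_n\|\to0$ is
bounded in $H^2$ by Lemma 1. So $v_n\to0$ in $H^1\cap L^\infty$, and the theorem
applies to $u_n$. The claim follows by contradiction.

(b) Bound states of one sign are translates of $\pm R$ \cite{GNN,Kwong}, and $R$
minimises ${\cal A}$ among the nonzero $u$ with ${\cal A}'(u)u=0$. If $S$ changes
sign, its positive and negative parts both satisfy this constraint. Thus
${\cal A}(S)\ge2N_c$.

(c) Each point of $\Sigma$ is a limit of masses of sums of widely separated bound
states, along which $\|L\phi\|\to0$. The same is then true of each point of the
closure of $\Sigma$, and the concentration-compactness theorem shows that $\Sigma$
is closed. The functional ${\cal A}$ is a polynomial, and its Hessian at any point
is a compact perturbation of an isomorphism. Near a critical point,
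Lyapunov--Schmidt reduction therefore identifies its critical values with those
of a real-analytic function of finitely many variables. By {\L}ojasiewicz's
gradient inequality \cite{Loj}, all sufficiently close critical points have the
same value. Since $H^1$ is separable, there are countably many critical values.
\hfill$\Box$

\medskip\noindent
{\it Proof of Theorem 2.} Choose an interval $J=[M_1-2\alpha,M_1+2\alpha]$ lying
above $M$ and disjoint from $\Sigma$. If $M<2N_c$, take it below $2N_c$. By
Lemma 3(a), $D\ge\kappa_J>0$ whenever $N\in J$. Apply Lemma 2 with the mass bound
$M_1+2\alpha$; it gives $\lambda\le C(\delta+\eta)$. For small $c_0$, $\eta$ and
$1/b_0$ we thus have $|\cN-N|\le\alpha$ and $\nu N<\kappa_J/4$. Initially
$\cN<M_1$. If $\cN=M_1$ at some time, then $N\in J$, and $\cN_\tau<0$ by
(\ref{mono}). Hence $\cN<M_1$ and $N<M_1+\alpha$ throughout. This proves global
existence and (\ref{bound}).

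For $\tau\ge1$ we have $Y\le C$, so $\lambda\le C\delta$ and
$\nu\le C(c+\delta)$. The second equation in (\ref{sys}) gives $\|V\|\le C$ for
$\tau\ge2$, and then (\ref{Y}) gives $\int_\tau^{\tau+1}\|Q\|^2\le C$. Since
$u_\tau=Q+cu$ and $v=\delta V$,
\begin{equation}\label{hold}
\|\phi(\tau')-\phi(\tau)\|\le C\big(|\tau'-\tau|^{1/2}+\delta\big),
\qquad 2\le\tau\le\tau'\le\tau+1 .
\end{equation}

Let $\Sigma_\beta$ be the closed $\beta$-neighbourhood of $\Sigma\cap[0,M_1]$, with
$\beta<\alpha$. It is a finite union of intervals, and its measure $l$ tends to
zero with $\beta$ by Lemma 3(c). Fix $\beta$, and then take $c_0$ and $1/b_0$
small. By Lemma 3(a) and (\ref{mono}), $\cN_\tau$ is less than a negative
constant whenever $\tau\ge2$ and $\cN\notin\Sigma_\beta$. So $\cN$ eventually
remains in one interval of $\Sigma_\beta$.

For large $\tau$, (\ref{mono}) now gives
$\int_\tau^{\tau+\sqrt l}D\le4l+C\nu\sqrt l$. Thus $D(\tau')\le C(\sqrt l+c+\delta)$
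at some $\tau'\in[\tau,\tau+\sqrt l\,]$. If $\beta$, $c_0$ and $1/b_0$ are small
enough, $\phi(\tau')$ is an $\varepsilon/2$-cluster by Lemma 3(a). By (\ref{hold})
and interpolation with the $H^2$ bound, $\phi(\tau)$ is an
$\varepsilon$-cluster. \hfill$\Box$

\medskip
{\bf 6.} We turn to Theorem 3. Now the mass stays below a constant smaller than
$2N_c$. By Theorem 2, Lemma 3(b) and continuity in time, the solution eventually
remains close to $0$, or to the translates of $R$, or to those of $-R$. The
symmetry $\phi\mapsto-\phi$ reduces the third case to the second.

Suppose that $\cN$ is below a small fixed constant at some $\tau\ge2$. Then
$\|\phi\|_\infty^2\le1/4$ by Agmon's inequality, so $D\ge N/4$ and $\cN\le CD$.
Inequality (\ref{mono}) gives $\cN_\tau\le-\kappa\cN$. The smallness persists,
and $\phi\to0$ in $H^2$ by (\ref{comp}). This settles the first case, and shows
that the basin of zero is open.

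In the second case we may assume, by interpolation, that for all large $\tau$
\begin{equation}\label{near}
\|\phi\|_{H^2}\le C,\qquad
\inf_X\|\phi-R(\cdot-X)\|_{H^{3/2}}\le\varepsilon,\qquad
\delta+\sqrt c\le\varepsilon ,
\end{equation}
where $\varepsilon$ is as small as we wish. The constants below are independent
of $\varepsilon$, $\delta$ and $c$. The difficulty is that $\psi_+$ and $\psi_-$
merge as $c\to0$, at a point with a nilpotent linear part of Bogdanov--Takens
type. Periodic orbits may bifurcate from such points. We exclude them by
constructing a Lyapunov functional on the whole region (\ref{near}).

\medskip\noindent
{\it Linear algebra.} Let
\begin{gather*}
L_0=1-\Delta-2R^2,\qquad L_1=1-\Delta-6R^2,\qquad \Lambda R=R+x\cdot\nabla R,\\
I=\int|x|^2R^2dx,\qquad f=(|x|^2-I/N_c)R .
\end{gather*}
Direct calculation gives
\begin{gather*}
L_0f=-4\Lambda R,\quad L_0(x_jR)=-2\partial_jR,\quad
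L_1\Lambda R=-2R,\quad L_1R=-4R^3,\\
\ip fR=\ip{\Lambda R}R=0,\qquad \ip{\Lambda R}f=-I .
\end{gather*}
We use the following facts \cite{Wei,Kwong}. The operator $L_0$ is nonnegative
with kernel spanned by $R$. The operator $L_1$ has exactly one negative
eigenvalue, its kernel is spanned by $\partial_1R,\partial_2R$, and
\begin{equation}\label{wei}
\ip{L_1\xi}\xi\ge\kappa\|\xi\|_{H^1}^2-C\sum_{q\in{\cal Q}}\ip\xi q^2,
\qquad {\cal Q}=\{R,f,x_1R,x_2R\}.
\end{equation}
Let $g$ be the radial solution of $L_1g=f$. It is smooth and rapidly decaying,
and $\ip gR=-\frac12\ip f{\Lambda R}=I/2$. Moreover,
\[
\ip gf>0 .
\]
Indeed, $\ip{L_1R}R<0$ and $\ip{L_1g}R=0$. If $\ip{L_1g}g\le0$, then $L_1$ would
be nonpositive on the two-dimensional radial space spanned by $R$ and $g$, which
is impossible.

For pairs $w=(\xi,\zeta)$ define
\[
{\sf A}w=\big(L_0\zeta,\,-\delta^{-2}(L_1\xi+\zeta)\big),\qquad
\ell_q(w)=\ip\xi q+\delta^2\ip\zeta{L_0q}.
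\]
Here ${\sf A}$ is the linearisation of (\ref{sys}) at $R$ for $c=0$, and
$\ell_q({\sf A}w)=-\ip\xi{L_1L_0q}$. This vanishes for all $q\in{\cal Q}$ if
$\ip\xi R=0$. Let $\Theta_\mu=(u_\mu,-\mu u_\mu)$ be the pair corresponding to
$\Phi_\mu$, and put
\[
E_0=\partial_\mu\Theta_\mu|_{\mu=0}=(-\tfrac12\Lambda R,-R),\qquad
E_1=(g+4\delta^2\Lambda R,\,-f).
\]
Then ${\sf A}E_0=0$ and ${\sf A}E_1=-8E_0$. Also
\begin{equation}\label{mat}
\begin{gathered}
\ell_R(E_0)=0,\qquad \ell_R(E_1)=\ell_f(E_0)=I/2,\\
\ell_f(E_1)=d:=\ip gf-8\delta^2I,\qquad
\ell_{x_jR}(\partial_k\Theta_0)=-\tfrac12N_c\,\delta_{jk},
\end{gathered}
\end{equation}
where $\delta_{jk}$ is the Kronecker symbol. The other pairings of the $\ell_q$
with $E_0$, $E_1$, $\partial_k\Theta_0$ vanish by parity. For small $\delta$ we
have $d\ge\frac12\ip gf>0$.

\medskip\noindent
{\it Modulation equations.} The functionals $\ell_q$ are bounded in terms of
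$\|\xi+i\delta\zeta\|$, uniformly in $\delta$. By (\ref{mat}) and the implicit
function theorem there are $C^1$ functions $\mu,y,X$ of $\tau$ such that
\[
(u,V)(\tau,\cdot+X)=\Theta_\mu+yE_1+w,\qquad
\ell_q(w)=0\quad(q\in{\cal Q}),
\]
with $|\mu|+|y|+\|\xi+i\delta\zeta\|_{H^{3/2}}\le C\varepsilon$ and
$\|\xi+i\delta\zeta\|_{H^2}\le C$. In particular $\ip\xi R=0$. We use the notation
\begin{gather*}
P=c-\mu^2,\qquad r=|\mu|+|y|+\sqrt c,\qquad s=r|y|,\\
|w|_1=\|\xi\|_{H^1}+\|\zeta\|_{H^1},\qquad
|w|_\delta=\|\xi\|_{H^1}+\delta\|\zeta\|_{H^1},\qquad
\Omega=|P|+s+|w|_1 .
\end{gather*}
Note that $r\le C\varepsilon$, and that $y^2$ and $|\mu y|$ are at most $s$.

Work in the moving frame, and write $(\tilde u,\tilde V)=yE_1+w$ and
\[
\omega=|\phi|^2-R_\mu^2
=2u_\mu\tilde u-2\delta^2\mu u_\mu\tilde V+\tilde u^2+\delta^2\tilde V^2 .
\]
System (\ref{sys}) becomes
\begin{align}
w_\tau={}&{\sf A}w+(Pu_\mu+F_1,\ \delta^{-2}F_2)-(\mu_\tau+8y)E_0-y_\tau E_1
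\nonumber\\
&-\mu_\tau(\partial_\mu\Theta_\mu-E_0)
+X_\tau\cdot\nabla(\Theta_\mu+yE_1+w),\label{w}
\end{align}
where
\begin{align*}
F_1&=2(R^2-R_\mu^2)\tilde V-2\omega V+c\tilde u,\\
F_2&=2(R_\mu^2-R^2)\tilde u+4(u_\mu^2-R^2)\tilde u
+2(\omega-2u_\mu\tilde u)u_\mu+2\omega\tilde u .
\end{align*}
Expand $F_1$ and $F_2$ in $y$, $\xi$ and $\zeta$. The terms without $w$ are
$O(s)$. Each of the other terms contains a component of $w$ and a further small
factor, and at most one factor $\zeta$ is unaccompanied by $\delta$. Estimate that
factor (or, in its absence, any component of $w$) in $H^1$, and the others in
$H^{3/2}$. Since $H^{3/2}\cdot H^1\subset H^1$,
\[
\|F_1\|_{H^1}+\|F_2\|_{H^1}\le C(s+\varepsilon|w|_1).
\]

Apply the four functionals $\ell_q$ to (\ref{w}). This gives a linear system for
$\mu_\tau+8y$, $y_\tau$ and $X_\tau$, whose matrix is within $O(\varepsilon)$ of
the one determined by (\ref{mat}). Since $\ip{u_\mu}R=N_c+O(\mu)$ and
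$\ip{u_\mu}f=O(\mu)$, its solution is
\begin{equation}\label{mod}
\begin{gathered}
y_\tau=\frac{2N_c}IP+O(s+\varepsilon\Omega),\qquad
X_\tau=O(s+\varepsilon\Omega),\\
\mu_\tau=-8y-aP+O(s+\varepsilon\Omega),\qquad a=\frac{4N_cd}{I^2}\ge\kappa .
\end{gathered}
\end{equation}

\medskip\noindent
{\it The remainder.} By (\ref{mod}) and the $H^2$ bound on $\xi+i\delta\zeta$,
equation (\ref{w}) has the form
\begin{gather*}
\xi_\tau=L_0\zeta+G_1,\qquad \delta^2\zeta_\tau=-L_1\xi-\zeta+G_2,\\
\|G_1\|_{H^1}+\|G_2\|_{H^1}\le C(|P|+s+\varepsilon|w|_1).
\end{gather*}
For a small fixed $\theta_0>0$ put
\[
W(w)=\ip{L_1\xi}\xi+\delta^2\ip{L_0\zeta}\zeta+\delta^2\ip\zeta g^2
+\theta_0\delta^2\ip\xi\zeta .
\]
Up to an error $O\big(|w|_1(\|G_1\|_{H^1}+\|G_2\|_{H^1})\big)$, its derivative is
\[
-2\ip{L_0\zeta}\zeta-2\ip\zeta g^2-2\ip\zeta g\ip\xi f
+\theta_0\big(\delta^2\ip{L_0\zeta}\zeta-\ip{L_1\xi}\xi-\ip\xi\zeta\big).
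\]
Since $\ip gR\ne0$, the form $\ip{L_0\zeta}\zeta+\ip\zeta g^2$ is coercive on
$H^1$. The constraints give $\ip\xi q=O(\delta^2\|\zeta\|)$ for $q\in{\cal Q}$, so
(\ref{wei}) yields
$\ip{L_1\xi}\xi\ge\kappa\|\xi\|_{H^1}^2-C\delta^4\|\zeta\|^2$. Choosing $\theta_0$
and then $\varepsilon$ small, we obtain
\begin{equation}\label{W}
\kappa|w|_\delta^2\le W\le C|w|_\delta^2,\qquad
W_\tau\le-\kappa|w|_1^2+C(P^2+s^2).
\end{equation}

\medskip\noindent
{\it The Lyapunov functional.} The modulation equation for $y$ is not accurate
enough for our purpose, so we use the excess mass $n=N-N_c$, whose derivative is
known exactly. Expand $N$ and the first identity in (\ref{mass}), using
$\|\Phi_\mu\|^2=N_c$, $\ip\xi R=0$ and $\ip{u_\mu}f=O(\mu)$. We get
\begin{equation}\label{n}
\begin{gathered}
n=Iy+O(s+\varepsilon|w|_\delta),\\
n_\tau=2N_cP-2\|f\|^2y^2+O(r\Omega+\Omega^2).
\end{gathered}
\end{equation}
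Equations (\ref{mod}) also give $y_\tau=O(\Omega)$ and $\mu_\tau=-8y+O(\Omega)$,
whence
\begin{align}
(\mu y^2)_\tau&=-8y^3+O(s\Omega),\label{c1}\\
(\mu yP)_\tau&=16\mu^2y^2-8y^2P+O(\varepsilon\Omega^2),\label{c2}\\
(\mu y^3)_\tau&=-8y^4+O(\varepsilon\Omega^2).\label{c3}
\end{align}
Define
\[
H=\frac{2n^2}{IN_c}+c\mu-\frac{\mu^3}3-\frac{\|f\|^2}{N_c}\,\mu y^2 .
\]
When $H$ is differentiated using (\ref{mod}), (\ref{n}) and (\ref{c1}), the terms
in $yP$ and in $y^3$ cancel. As $|n|\le C\varepsilon$, what remains is
\begin{equation}\label{H}
H_\tau=-aP^2+O(s\Omega+\varepsilon\Omega^2).
\end{equation}
By (\ref{W}), for a small fixed $\theta>0$,
\[
(H+\theta W)_\tau\le-\kappa_1(P^2+|w|_1^2)+C_1s^2+C\varepsilon\Omega^2 .
\]
Since $c=\mu^2+P$, we have $s^2\le6\mu^2y^2+3y^4+3Py^2$. Thus (\ref{c2}) implies
\[
-(\mu yP)_\tau\le-2s^2+C(|P|y^2+y^4)+C\varepsilon\Omega^2 .
\]
Put
\[
\cH=H+\theta W-K_1\mu yP+K_2\mu y^3,\qquad K_1=C_1+1 .
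\]
The term $CK_1|P|y^2$ is at most $\frac12\kappa_1P^2+C'y^4$. By (\ref{c3}), all
terms in $y^4$ are absorbed if $K_2$ is a large enough constant. Finally we take
$\varepsilon$ small, and arrive at
\begin{equation}\label{lyap}
\cH_\tau\le-\kappa\Omega^2\qquad\mbox{in the region (\ref{near})}.
\end{equation}

\medskip\noindent
{\it Convergence.} Since $\cH$ is bounded, $\int^\infty\Omega^2d\tau<\infty$.
By (\ref{W}), $W_\tau\le-\kappa W+C\Omega^2$, so $W\to0$. The derivatives of
$y^3$ and $P^2$ are $O(\Omega^2)$, so these two quantities converge. Their limits
are zero, because $y^4+P^2\le\Omega^2$. Hence $y\to0$, and $\mu$ tends to
$-\sqrt c$ or to $\sqrt c$.

It remains to show that $X$ converges. For our fixed $\delta$, interpolation gives
$w\to0$ in $H^{3/2}\times H^{3/2}$, so at late times $\zeta$ itself is
$O(\varepsilon)$ in $H^{3/2}$. Let $w^o$ be the part of $w$ that is odd under
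$x\mapsto-x$; it satisfies the same four constraints. The odd parts of $F_1$ and
$F_2$ vanish when $w^o=0$, and at late times they are $O(\varepsilon|w^o|_1)$ in
$H^1$. Applying $\ell_{x_jR}$ to (\ref{w}) gives
$X_\tau=O(\varepsilon|w^o|_1)$. The terms of (\ref{w}) containing $P$, $E_0$,
$y_\tau$ and $\mu_\tau$ are even. The proof of (\ref{W}), applied to the odd part
of (\ref{w}), therefore gives $W(w^o)_\tau\le-\kappa|w^o|_1^2$. So $w^o$ and
$X_\tau$ decay exponentially, and $\psi$ converges in $H^1$ to a translate of
$\psi_+$ or $\psi_-$.

\medskip\noindent
{\it The basins.} Let $c>0$, and take $c_0$ and $1/b_0$ so small that $\psi_+$ lies
in the interior of the region (\ref{near}). For $|\mu+\sqrt c|\le\sqrt c$,
relations (\ref{W}) and (\ref{n}) give
\[
\cH-\cH|_{\psi_+}\ge\kappa\big(\sqrt c\,(\mu+\sqrt c)^2+y^2+|w|_\delta^2\big).
\]
Here we used $|\mu yP|\le Cc|y|\,|\mu+\sqrt c|$. By (\ref{bound}) and
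(\ref{lyap}), a solution from ${\cal D}$ that comes close enough to a translate
of $\psi_+$ in $H^1$, at some $\tau\ge2$, stays close to the set of translates.
It must then converge to one of them. By continuous dependence, this basin is
open.

The basin of the solitons $\pm\psi_-(\cdot-X)$ is consequently closed in
${\cal D}$. The linearisation of (\ref{nls}) at $\psi_-$ has a positive eigenvalue
\cite{BAZ,CN}, with a smooth eigenfunction. Consider the time-one map on the
algebra $H^{3/2}$. Its derivative at $\psi_-$ differs from its derivative at zero
by a compact operator, by Duhamel's formula and local smoothing. The derivative at
zero is a Fourier multiplier of spectral radius less than one, since $c<1$. So
the spectrum at $\psi_-$ outside the closed unit disc is a finite nonempty set of
eigenvalues of finite multiplicity.

By the centre-stable manifold theorem \cite{HPS}, the points whose forward orbits
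stay in a small ball about $\psi_-$ lie on a closed Lipschitz graph over the
centre-stable subspace. Each line parallel to the unstable eigenfunction meets
this graph at most once, so its intersection with $H^2$ is nowhere dense in $H^2$.
The basin is covered by the preimages, under the flow at integer times, of the
rational translates of this set and of its negative. The flow maps are
homeomorphisms between open subsets of $H^2$. Hence the basin is meagre and,
being closed in ${\cal D}$, nowhere dense. This completes the proof of Theorem 3.

\medskip
{\bf 7.} Let us compare these results with the mechanism proposed in \cite{A}.
Write $\psi=|\psi|e^{-i\chi}$. Where $u\ne0$, the enslaving relation $V=-Lu$ of
Theorem 1 reads $\tan(\chi-\pi/4)=\delta Lu/u$. To leading order in $1/\gamma$,
this is
\[
\chi=\frac\pi4+\frac1{2\gamma}\Big(1-2U^2-\frac{\Delta U}U\Big).
\]
Insert $U=\sqrt A\,e^{-B|x|^2}$, and project the coefficient of $1/\gamma$ onto $1$
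and $|x|^2$ with the weight $U^2$. The result is
\[
\big(\tfrac12+2B-\tfrac34A\big)+\big(\tfrac12AB-2B^2\big)|x|^2 .
\]
The two brackets are precisely the two constraints found in \cite{A}. They are
thus the lowest moments of a law that holds for arbitrary profiles.

The feedback near the soliton is expressed by (\ref{mod}). The variable $\mu$
fixes both the width and the uniform phase, while $y$ measures both the chirp and
the excess mass. The mismatch $P$ between the phase and the driver changes the
mass, and the excess mass changes the width. By (\ref{H}), the resulting
oscillation is damped because $\ip gf>8\delta^2I$.

The mechanism needs a pulse wider than a multiple of $\gamma^{-1/2}$, and this
scale cannot be improved in (\ref{bound}). To see this, let $M>N_c$ and let $z$
solve $iz_t+\Delta z+2|z|^2z=0$ with $z(0)=(1+\epsilon)R$ of mass less than $M$,
where $\epsilon>0$. This solution has negative energy and blows up \cite{Gl}. Take
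$\psi(0)=\sqrt{Kb}\,z(0,\sqrt{Kb}\,x)$, whose $H^2$ norm is of order $Kb$. After
rescaling, (\ref{nls}) differs from the equation for $z$ by a linear term of norm
$O(1/K)$, uniformly in $b\ge1$. By continuous dependence, the ratio
$\sup_t\|\psi(t)\|_{H^2}/\|\psi(0)\|_{H^2}$ tends to infinity with $K$, uniformly
in $b$. So (\ref{bound}) fails if $\eta$ is allowed to be arbitrarily large.

In conclusion, strong damping enslaves the phase throughout the wedge. Near the
lower edge of the wedge it arrests collapse for all time and for any prescribed
mass. Below the mass $2N_c$ the outcome is the one seen in the planar portrait of
\cite{A}: there are two open basins, separated by the data attracted to $\psi_-$.
Our constants come partly from compactness arguments and are not explicit. We
have not proved that Theorems 2 and 3 extend to all $c<1$, nor determined the
final state of clusters with several components.

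\begin{thebibliography}{99}
\bibitem{BAZ} I.V. Barashenkov, N.V. Alexeeva and E.V. Zemlyanaya,
Phys. Rev. Lett. {\bf 89} (2002) 104101; arXiv:nlin/0112047.
\bibitem{A} N.V. Alexeeva, {\it Stabilization mechanism for two-dimensional
solitons in nonlinear parametric resonance}, Teor. Mat. Fiz. {\bf 144} (2005)
226; arXiv:nlin/0410044.
\bibitem{CN} F. Carre\~no-Navas, {\it Stability of solitons in the parametrically
driven and damped nonlinear Schr\"odinger equation in arbitrary dimension},
arXiv:2611.00346.
\bibitem{HS} X. Hu and H. Shen, {\it Hamiltonian instability bounds and spectral
stability in the parametrically driven nonlinear Schr\"odinger equation},
arXiv:2612.29027.
\bibitem{CP} P.A.C. Chang and K. Promislow, Nonlinearity {\bf 20} (2007) 743.
\bibitem{Dar} M. Darwich, {\it Blowup for the damped $L^2$-critical nonlinear
Schr\"odinger equation}, arXiv:1101.2763.
\bibitem{OT} M. Ohta and G. Todorova, Discrete Contin. Dyn. Syst. {\bf 23} (2009)
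1313.
\bibitem{Fei} E. Feireisl, Quart. Appl. Math. {\bf 56} (1998) 55.
\bibitem{BRS} N. Burq, G. Raugel and W. Schlag, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 50} (2017) 1447.
\bibitem{KK} J.N. Kutz and W.L. Kath, SIAM J. Appl. Math. {\bf 56} (1996) 611.
\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
{\bf 1} (1984) 109 and 223.
\bibitem{BL} A. Bahri and P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire {\bf 14} (1997) 365.
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Adv. Math. Suppl. Stud.
{\bf 7A} (1981) 369.
\bibitem{Kwong} M.K. Kwong, Arch. Rational Mech. Anal. {\bf 105} (1989) 243.
\bibitem{Loj} S. {\L}ojasiewicz, {\it Ensembles semi-analytiques}, IHES notes
(1965).
\bibitem{Wei} M.I. Weinstein, SIAM J. Math. Anal. {\bf 16} (1985) 472.
\bibitem{HPS} M.W. Hirsch, C.C. Pugh and M. Shub, {\it Invariant Manifolds},
Lecture Notes in Math. {\bf 583}, Springer (1977).
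\bibitem{Gl} R.T. Glassey, J. Math. Phys. {\bf 18} (1977) 1794.
\end{thebibliography}

\end{document}
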